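\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Fil}{\mathcal{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\tHF}{\underline{\widehat{\mathit{HF}}}}
\newcommand{\tCF}{\underline{\widehat{\mathit{CF}}}}
\newcommand{\CFA}{\widehat{\mathit{CFA}}}
\newcommand{\CFD}{\widehat{\mathit{CFD}}}
\newcommand{\CFDA}{\widehat{\mathit{CFDA}}}
\newcommand{\CFDD}{\widehat{\mathit{CFDD}}}
\newcommand{\CFAA}{\widehat{\mathit{CFAA}}}
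\newcommand{\CFb}{\mathit{CF}^{\beta}}
\newcommand{\CKh}{\mathcal{C}_{\mathit{Kh}}}
\newcommand{\RW}{\mathcal{H}_{\mathit{RW}}}
\newcommand{\HH}{\mathcal{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dr}{\mathrm{dr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\res}{res}

\title[Rozansky--Willis homology and branched double covers]{Rozansky--Willis homology and the twisted Floer homology of branched double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cohen constructed a spectral sequence from the Khovanov homology of a link in $S^1\times S^2$ to the Hochschild homology of a bordered Floer bimodule. We identify this Hochschild homology with a twisted Heegaard Floer homology of a branched double cover of the link, and we construct a spectral sequence with the corresponding limit for links in $\#^rS^1\times S^2$, for every $r$. We also show that the limit is approximated by the Floer homologies of branched double covers of links in $S^3$, and that it is not an isotopy invariant. This answers three questions of Cohen.
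\end{abstract}
\maketitle

\section{Introduction}
Khovanov's homology of links in $S^3$ \cite{Kh1} can be assembled from complexes of bimodules $\CKh(T)$, over the arc algebras $H_n$, associated to tangles $T$ \cite{Kh2}. Rozansky \cite{Roz} proved that the Hochschild homology of $\CKh(T)$ depends only on the closure $L$ of $T$ in $S^1\times S^2$, and that it is a stable limit of the Khovanov homologies of links in $S^3$ containing many full twists. Willis \cite{Wil} used the second description to define an invariant $\RW(L)$, up to a grading shift, of any link in $M_r=\#^rS^1\times S^2$ which meets each of the $r$ standard spheres an even number of times. We work throughout over $\F=\F_2$.

For a link $L\subset S^3$ with mirror $mL$, Ozsv\'ath and Szab\'o \cite{OSbr} related the Khovanov homology of $mL$ by a spectral sequence to $\HF(\Sigma(L))$, where $\Sigma(L)$ is the branched double cover. Building on \cite{LOTs1,LOTs2}, Cohen \cite{Coh} defined Floer-theoretic deformations $\hh_n$ of $H_n$ and $\CFb(T)$ of $\CKh(mT)$. For links in $S^1\times S^2$, he obtained a spectral sequence
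\begin{equation}\label{eq:cohen}
\RW(mL)\Longrightarrow\HH(\CFb(T)).
\end{equation}
Its limit is defined algebraically, as a Hochschild homology over $\hh_n$. Cohen asked whether this limit is an invariant of $L$, whether it can be approximated by Floer homologies of branched double covers of links in $S^3$, and whether it is related to other Floer-theoretic invariants \cite[Questions 1--3]{Coh}. In this paper we compute the limit, extend the resulting spectral sequence to all $r$, and show that the answers are no, yes, and yes.

\subsection{Organization and Results}
In Section 2, we collect background and fix conventions. The following notation is needed to state the results. A diagram of $L\subset M_r$ determines circles $\kappa_1,\dots,\kappa_r\subset M_r\smallsetminus L$ dual to the standard spheres. For the closure of a tangle in $I\times(S^2\smallsetminus\infty)$, the circle is $S^1\times\{\infty\}$. Exactly one of the $2^r$ double covers of $M_r$ branched along $L$ is trivial over every $\kappa_i$. Call it $\Sigma$, let $\tilde\kappa_1,\dots,\tilde\kappa_{2r}$ be the oriented lifts of the circles, and let $S_1,\dots,S_r$ be the preimages of the spheres. Put
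\[
R=\F[[s_1,\dots,s_{2r}]],\qquad t_j=1+s_j,\qquad
\E=\bigotimes_{j=1}^{2r}\F[s_j^{\pm1}]/\F[s_j],
\]
and let $\mm\subset R$ be the maximal ideal. A class $A\in H_2(\Sigma)$ acts on the $R$-module $\E$ by $\prod_jt_j^{A\cdot\tilde\kappa_j}$, so there is a twisted Floer homology $\tHF(\Sigma;\E)$ in the sense of \cite[Section 8]{OSpa}. A subscript $0$ on a Floer invariant will mean the sum over the $\mathrm{Spin}^c$ structures with $\langle c_1,[S_i]\rangle=0$ for all $i$.

In Section 3, we prove the generation result on which the paper rests.

\begin{theorem}\label{thm:cut}
Let $S_1,\dots,S_r$ be disjoint closed connected oriented surfaces, with connected complement, in the interior of a bordered $3$-manifold $Y$. Present each as a double cover of $S^2$ branched at points of the equator. Consider the manifolds obtained by cutting $Y$ along all the $S_i$ and capping off the new boundary components with branched double covers of crossingless matchings. Then $\CFD(Y)_0$ is a summand of a finite iterated cone of their type-$D$ invariants.
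\end{theorem}

In Section 4, we use this to realize the Floer analogue of Rozansky's projector as a Dehn surgery with local coefficients. In Section 5, we deduce the first of our two main theorems. As in \cite{Coh}, an $(n,n)$-tangle has $2n$ endpoints on each side.

\begin{theorem}\label{thm:main}
Let $r=1$ and $n\geq1$. There is a ring homomorphism from $R$ to the Hochschild cohomology of $\hh_n$ such that, for every $(n,n)$-tangle $T$, there is an isomorphism of $R$-modules
\[
\HH(\CFb(T))\cong\tHF_0(\Sigma;\E)^{\oplus2}.
\]
Thus the spectral sequence \eqref{eq:cohen} converges to $\tHF_0(\Sigma;\E)^{\oplus2}$.
\end{theorem}

The limit therefore depends on $T$ only through $L$, the cover $\Sigma$, and the homology classes of the $\tilde\kappa_j$. The dependence on these classes cannot be removed.

\begin{corollary}\label{cor:noninv}
There are $(1,1)$-tangles $T_q$, $q\geq0$, with isotopic closures in $S^1\times S^2$, such that $\HH(\CFb(T_q))$ is infinite-dimensional if $q=0$ and has dimension $2^{v+2}$ if $q$ is an odd multiple of $2^v$.
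\end{corollary}

In Section 6, we treat all $r$ and prove the second main theorem. Let $\mathbb L_k\subset S^3$ be obtained from a diagram of $L$ by replacing each passage through a handle by $k$ full twists, chosen to be right-handed in $m\mathbb L_k$. Let $\bigcirc$ denote a split unknot.

\begin{theorem}\label{thm:ss}
Let $L\subset M_r$ meet each standard sphere an even number of times, and put $\mathbb H=\tHF_0(\Sigma;\E)^{\oplus2}$.
\begin{enumerate}
\item There is a spectral sequence of $R$-modules with $E^2$-page $\RW(mL)$ converging to $\mathbb H$. The induced filtration $0=\Fil_{-1}\subset\Fil_0\subset\cdots$ exhausts $\mathbb H$ by finite-dimensional submodules.
\item We have $\mm^{p+1}\Fil_p=0$. Conversely, there are constants $\ell,p_0$ such that, for every $k$, each element of $\mathbb H$ killed by $\mm^k$ lies in $\Fil_{\ell k+p_0}$.
\item Give $\HF(\Sigma(\mathbb L_k\sqcup\bigcirc))$ its cube filtration, indexed as in Section 6.2. There are filtered maps $j_k\colon\mathbb H\to\HF(\Sigma(\mathbb L_k\sqcup\bigcirc))$ which, for each $p$ and all sufficiently large $k$, restrict to isomorphisms
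\[
\Fil_p\mathbb H\cong\Fil_p\HF(\Sigma(\mathbb L_k\sqcup\bigcirc)).
\]
\end{enumerate}
\end{theorem}

Both $\RW(mL)$ and $\mathbb H$ are often infinite-dimensional. Part (2) takes the place of the Ozsv\'ath--Szab\'o rank inequality: it bounds the growth of $\RW(mL)$ in the homological grading from below in terms of the $R$-module $\mathbb H$. There is also an untwisted version, whose limit depends only on $L$ and the cover.

\begin{corollary}\label{cor:untw}
There is a spectral sequence
$\RW(mL)\otimes\Lambda^*(\F^{2r})\Rightarrow\HF_0(\Sigma)^{\oplus2}$.
\end{corollary}

Several ideas below come from earlier work. Deducing split-generation from a relation among Dehn twists is a method of Seidel \cite{Sei}, and the closest precedent for Section 3 is the work of Lekili and Perutz on the punctured torus \cite{LP}. We replace the grading argument usually used in that method by a dimension count. Twisted Floer homology was related to module structures on Khovanov homology by Hedden and Ni \cite{HN} and by Lipshitz and Sarkar \cite{LS}; the Koszul duality in \cite{LS} underlies Lemma \ref{lem:torus}. Stoffregen and Willis \cite{SW} found a failure of invariance similar to Corollary \ref{cor:noninv} for the topological Hochschild homology of Khovanov spectra.

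\section{Background}
\subsection{Differential modules}
Our differential algebras and modules are ungraded. They are the same as dg objects over $\F[u^{\pm1}]$ with $u$ of degree one, so the usual theory \cite{Kel} applies. We work in derived categories and pass to cofibrant models without comment. Tensor products are derived, $\Mor$ is the derived morphism complex, and $\Hom=H_*\Mor$.

Write $\langle D\rangle$ for the smallest subcategory containing $D$ and closed under isomorphisms, cones, summands and arbitrary direct sums. A map is a \emph{$D$-equivalence} if $\Hom(D,-)$ takes it to an isomorphism. A \emph{$D$-approximation} of $N$ is a $D$-equivalence to $N$ from an object of $\langle D\rangle$. Any two $D$-approximations of $N$ are isomorphic.

Suppose that $D$ is compact, and let $\ee=\Mor(D,D)$, acting on $D$ on the right. The following facts are standard \cite{Kel,Nee,DG}.
\begin{itemize}
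\item The functor $D\otimes_\ee-$ is an equivalence from $\ee$-modules onto $\langle D\rangle$.
\item The evaluation $D\otimes_\ee\Mor(D,N)\to N$ is a $D$-approximation.
\item Every compact object in $\langle D\rangle$ is a summand of a finite iterated cone of copies of $D$.
\end{itemize}
Let $D$ and $D'$ be compact modules over $\A$ and $\A'$. If an $\A\otimes\A'$-module lies in $\langle D\rangle$ over $\A$ and in $\langle D'\rangle$ over $\A'$, then it lies in $\langle D\otimes D'\rangle$. Indeed, the evaluation map for $D\otimes D'$ is the composite of those for $D$ and $D'$.

\begin{lemma}\label{lem:split}
If $\Hom(N,N)$ is finite-dimensional and $f\colon N\to N$ has cone isomorphic to $N^{\oplus2}$, then $f=0$.
\end{lemma}
\begin{proof}
Apply $\Hom(N,-)$ to the exact triangle. Counting dimensions gives $f_*=0$, and $f=f_*(\id)$.
\end{proof}

\subsection{Bordered Floer homology}
Surfaces $F$ are parametrized by pointed matched circles $\mathcal Z$, and $F^\circ$ is the complement of the preferred disk. Cobordisms are strongly bordered, so they carry a framed arc. Unless we say otherwise, $\A$ is the weight-zero summand of the algebra of $F$, $\A'$ is that of $-F$, and bimodules are taken in weight zero. We use the following results of Lipshitz, Ozsv\'ath and Thurston.

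\begin{enumerate}
\item[(B1)] Gluing corresponds to tensor product, compatibly with $\mathrm{Spin}^c$ structures, and $\CFDA(I\times F)\simeq\A$. Connected sum with a closed manifold $Y'$ tensors each invariant with $\HF(Y')$ \cite{LOT,LOTb}.

\item[(B2)] Tensoring with $J=\CFDD(I\times F)$ is an equivalence, which converts a type-$A$ boundary to a type-$D$ boundary. The modules $\CFD$ and $\CFDD$ of admissible diagrams are finite iterated cones of elementary projectives \cite{LOTb}. In particular, $\CFD$, $\CFDA$ and $\CFDD$ are compact, with finite-dimensional $\Hom$ spaces.

\item[(B3)] $\Mor(\CFD(Y),N)\simeq\CFA(-Y)\otimes_\A N$, naturally in $N$ \cite{LOTm}.

\item[(B4)] Here we use all weights. The algebra $\bigotimes_j\A(\mathcal Z_j)$ is both a subalgebra and a quotient of $\A(\#_j\mathcal Z_j)$. The two extension of scalars functors, $\Ind$ and $\pi_*$, satisfy $\pi_*\Ind=\id$. If $W_\dr$ is obtained by drilling out the arc of a cobordism $W$, then by definition $\CFDD(W)=\pi_*\CFD(W_\dr)$, and $\CFAA(W)$ is the restriction of $\CFA(W_\dr)$ \cite[Section 6]{LOTb}. Taking boundary connected sums of diagrams gives $\CFD(\natural_jY_j)\simeq\Ind\bigotimes_j\CFD(Y_j)$ and $H_*\CFA(\natural_jY_j)\cong\bigotimes_jH_*\CFA(Y_j)$.

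\item[(B5)] For a simple closed curve $\gamma\subset F^\circ$, let $\tau_\gamma$ be $\CFDA$ of the positive Dehn twist. Let $K_\gamma$ be $\CFDA$ of the surface-framed surgery on $\{\frac12\}\times\gamma\subset I\times F$. There is an exact triangle
\[
\A\xrightarrow{\ y_\gamma\ }\tau_\gamma\longrightarrow K_\gamma\longrightarrow\A
\]
\cite[Corollary 1.3]{LOTs1}. Its existence does not require $\gamma$ to be non-separating: pair the surgery triangle of solid tori \cite[Section 11.2]{LOT} with the complement of $\gamma$ in $I\times F^\circ$, and apply (B4) and (B2).

\item[(B6)] For a cobordism $W$ from $F$ to itself, $\HH(\CFDA(W))$ is the knot Floer homology of the binding of the associated generalized open book, in Alexander grading zero with respect to the page $F^\circ$ \cite[Section 7]{LOTb}.

\item[(B7)] Let $\Delta$ be the bimodule of the Dehn twist about $\partial F^\circ$. The Serre bimodule of $\A$ is $\Delta^{\pm1}$ \cite{LOTm}. The diagonal is compact, and its bimodule dual is inverse to the Serre bimodule. Hence $\Hom(\A,M)\cong\HH(M\otimes_\A\Delta^{\mp1})$ for every bimodule $M$, where the left side denotes bimodule morphisms. The sign will not matter.
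\end{enumerate}

\begin{lemma}\label{lem:ind}
In the setting of \textup{(B4)}, let $N=\bigotimes_j\CFD(Y_j)$. Then
$\pi_*\colon\Hom(\Ind N,M)\to\Hom(N,\pi_*M)$
is an isomorphism for every module $M$. Consequently $\pi_*$ is fully faithful on $\langle\Ind N\rangle$.
\end{lemma}
\begin{proof}
Both sides are exact in $M$ and preserve direct sums, so we may take $M$ free of rank one. This module is induced, so the map is onto because $\pi_*\Ind=\id$. By (B3) and (B4), both sides have dimension $\prod_j\dim H_*\CFA(-Y_j)$.
\end{proof}

\begin{lemma}\label{lem:parity}
If $M$ is a summand of $\CFDA(W)$, for a cobordism $W$ from $F$ to itself, then $\dim\HH(M)\equiv\dim\HH(M\otimes_\A M)\pmod2$.
\end{lemma}
\begin{proof}
By (B2), $M\simeq M'\otimes_{\A'}J$ for a summand $M'$ of $\CFAA(W)$. Write $J$ as an iterated cone in which the elementary projective with idempotents $(I_s,I_t)$ occurs $c_{st}$ times. Let $h_{ts}$ be the dimension of the part of $H_*M'$ in these idempotents. Modulo $2$, the dimension of homology is additive under cones. So the two dimensions in question are congruent to $\operatorname{tr}(ch)$ and $\operatorname{tr}((ch)^2)$, and these agree modulo $2$.
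\end{proof}

\subsection{Branched arc algebras}
Let $\mathfrak C_n$ be the set of crossingless matchings of $2n$ points, and put $D_a=\CFD(\Sigma(a))$. For a tangle $T$ in a ball, $T_+$ is obtained by adding an arc below $T$. For a tangle in $I\times S^2$, $T^+$ is obtained by adding two horizontal strands below $T$. With $D=\bigoplus_{a\in\mathfrak C_n}D_{a_+}$, Cohen's algebra and bimodule are
\[
\hh_n=\Mor(D,D),\qquad\CFb(T)=\Mor\bigl(D,\CFDA(\Sigma(T^+))\otimes_\A D\bigr).
\]
He uses the box tensor product, which is an equivalent model \cite[Section 2.3]{LOTb}. As in the proof of \cite[Theorem 4.3]{Coh}, basepoints are placed on the added component. Accordingly, we take the arc of $\Sigma(T^+)$ to lie over the lowest added strand.

\begin{theorem}[{\cite[Theorem 4.3, Corollary 5.4, Theorem 5.8]{Coh}}]\label{thm:cohen}
There is an algebra isomorphism $H_*\hh_n\cong H_n$ preserving the idempotents $1_a$. For a diagram $T$ with an even number of endpoints on each side, $\CFDA(\Sigma(T^+))$ has a finite cube filtration whose graded pieces are sums of the invariants of the resolutions. The $E^1$-page of the induced filtration on $\CFb(T)$ is $\CKh(mT)$, as a complex of bimodules.
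\end{theorem}

This includes the corresponding statements for a tangle in a ball: pull one strand out to the other side, and cap it off with the unique element of $\mathfrak C_1$.

\subsection{Rozansky--Willis homology}\label{sec:RW}
Fix $n_1,\dots,n_r\geq1$ and put $w=2\sum n_i$. Divide $2w$ points into consecutive blocks of sizes $2n_1,2n_1,\dots,2n_r,2n_r$. Call a matching in $\mathfrak C_w$ \emph{split} if none of its arcs joins two different blocks. Let $e\in H_w$ be the sum of the idempotents of the split matchings. Let $u\in\mathfrak C_w$ join the two blocks of each pair by nested arcs, and regard $u$ as a tangle in a ball $B$.

Let $c_i\subset\partial B$ surround the first block of the $i$th pair. Pushed into $B$, it encircles the $i$th bundle of arcs. If $T$ is a tangle in the complementary ball, then $0$-surgery on the $c_i$ turns $T\cup u$ into a link $L\subset M_r$. Every link under consideration has such a diagram. The circles $\kappa_i$ are the cores of the surgery tori.

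We have $eH_we=\bigotimes_i(H_{n_i}\otimes H_{n_i}^{\mathrm{op}})$, and $eH_w1_u$ is the tensor product of the diagonal bimodules. Willis defines $\RW(L)$ by inserting the stable complex of the infinite twist in each bundle, and this complex is a projective resolution of the diagonal \cite{Roz}. Therefore, up to a grading shift,
\begin{equation}\label{eq:RW}
\RW(L)=\Tor^{eH_we}\bigl(\CKh(T)e,\,eH_w1_u\bigr);
\end{equation}
compare \cite{MWW}.

\section{Cutting Along Surfaces}
\subsection{Surgery on the meridian of the arc}
Let $F$ be the double cover of $S^2$ branched at $2g+2$ equatorial points, $g\geq1$, with preferred disk centered at the last one. For $1\leq i\leq2g$, let $\gamma_i$ be the preimage of the equatorial arc from the $i$th point to the next. We write $\tau_i,K_i,y_i$ for $\tau_{\gamma_i},K_{\gamma_i},y_{\gamma_i}$, and we denote tensor products over $\A$ by juxtaposition. Let $G$ be $K_\gamma$ for $\gamma$ parallel to $\partial F^\circ$. This is the bimodule of $0$-surgery on a meridian of the arc, and (B5) gives a triangle
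\begin{equation}\label{eq:G}
\A\longrightarrow\Delta\longrightarrow G\longrightarrow\A.
\end{equation}

\begin{lemma}\label{lem:kirby}
\leavevmode
\begin{enumerate}
\item If $\gamma$ bounds a disk in $Y$ and $N=\CFD(Y)$, then $\tau_\gamma N\simeq N$ and $K_\gamma N\simeq N^{\oplus2}$. In particular, $\Delta N\simeq N$ and $GN\simeq N^{\oplus2}$ for every $Y$.
\item $\tau_\gamma K_\gamma\simeq K_\gamma$, $K_\gamma K_\gamma\simeq K_\gamma^{\oplus2}$, and $y_\gamma\otimes\id_{K_\gamma}=0$.
\item $G\,\CFDA(W)\simeq\CFDA(W)\,G$ for every cobordism $W$, where each $G$ is taken in the appropriate genus.
\end{enumerate}
\end{lemma}
\begin{proof}
If a boundary curve bounds a disk, disjoint from the arc when there is one, then the twist about it extends over the manifold. Surgery on the curve adds a summand $S^1\times S^2$. This gives (1) and the equivalences in (2), and the vanishing follows from Lemma \ref{lem:split}. Both sides of (3) describe surgery on a meridian of the arc of $W$.
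\end{proof}

Put
\[
\tau_{\mathrm o}=\tau_1\tau_3\cdots\tau_{2g-1},\qquad
\tau_{\mathrm e}=\tau_2\tau_4\cdots\tau_{2g},\qquad
\phi=\tau_{\mathrm o}\tau_{\mathrm e}.
\]
The underlying mapping class is conjugate to the product of the $2g$ twists in order. Hence it is the monodromy of the torus knot $T(2,2g+1)$, up to mirroring, and $\phi^{4g+2}\simeq\Delta$ by the chain relation. Let $y_\phi\colon\A\to\phi$ be the tensor product of the $y_i$.

\begin{lemma}\label{lem:rank}
$\dim\Hom(\A,G\phi)\leq2$.
\end{lemma}
\begin{proof}
By (B7) and Lemma \ref{lem:kirby}, this space is $\HH(G\phi)$. The corresponding generalized open book is $0$-surgery on a longitude of $T(2,2g+1)$. In it the binding bounds a disk, and the union of this disk with the page generates $H_2$. By (B6), the dimension is that of $\HF(S^3_0(T(2,2g+1)),\mathfrak s_0)$, where $\mathfrak s_0$ is the torsion $\mathrm{Spin}^c$ structure.

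Surgery with coefficient $4g+1$ on this knot gives a lens space. In the integer surgery triangle \cite[Theorem 9.19]{OSpa}, our group is a summand of one term. The other two terms are $\HF(S^3)$ and $\HF$ of the lens space in a single $\mathrm{Spin}^c$ structure, and each has dimension one.
\end{proof}

Consider the matchings
\[
a_{\mathrm o}=(1,2)(3,4)\cdots(2g+1,2g+2),\qquad
a_{\mathrm e}=(2,3)\cdots(2g,2g+1)(1,2g+2).
\]

\begin{lemma}\label{lem:nonzero}
For $N=\tau_{\mathrm e}D_{a_{\mathrm o}}$, the map $y_\phi\otimes\id\colon N\to\phi N$ is nonzero.
\end{lemma}
\begin{proof}
Applying $\Hom(D_{a_{\mathrm e}},\tau_{\mathrm o}^{-2}\,-)$ to this map gives the composite
\[
\Hom(D_{a_{\mathrm e}},\tau_{\mathrm o}^{-2}\tau_{\mathrm e}D_{a_{\mathrm o}})\to
\Hom(D_{a_{\mathrm e}},\tau_{\mathrm o}^{-1}\tau_{\mathrm e}D_{a_{\mathrm o}})\to
\Hom(D_{a_{\mathrm e}},\tau_{\mathrm o}^{-1}\tau_{\mathrm e}^2D_{a_{\mathrm o}}).
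\]
Each arrow is a composite of $g$ maps induced by single $y_i$. Each of those lies in an exact triangle of groups $\HF(\Sigma(\cdot))$, for a link diagram and its two resolutions at a crossing.

These diagrams are alternating, since the odd and even braid generators occur with opposite signs. They are also connected. To see this, cut a diagram between the odd and the even generators. A half in which no anti-braidlike resolution has been taken is connected and contains all $2g+2$ cut points. At most one half contains such a resolution, and each component of that half contains a cut point.

For a connected alternating diagram, $\dim\HF(\Sigma(\cdot))$ is the determinant \cite[Section 3]{OSbr}, which counts the spanning trees of the checkerboard graph. So in each triangle the dimension for the unresolved diagram is the sum of the other two. It follows that the first arrow above is surjective and the second is injective. The middle group is nonzero.
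\end{proof}

\begin{theorem}\label{thm:gen}
As a left $\A$-module, $G$ lies in $\langle\bigoplus_{a\in\mathfrak C_{g+1}}D_a\rangle$.
\end{theorem}
\begin{proof}
Let $\mathcal K=\langle K_1\oplus\dots\oplus K_{2g}\rangle$, a category of left modules. We first show that $G\in\mathcal K$.

\emph{Step 1: splitting $G$.} Let $\omega=y_\phi^{\otimes(4g+2)}\colon\A\to\Delta$. Inserting the twists from right to left shows that the cone of $\omega$ is an iterated cone of bimodules of the form $K_iM$. Hence the bimodule endomorphism
\[
f\colon G\xrightarrow{\ \omega\otimes\id\ }\Delta G\simeq G
\]
has cone in $\mathcal K$, and so does every power of $f$. Since $\Hom(G,G)$ is a finite set, some positive power of $f$ is idempotent. Write $G=G'\oplus G''$, where $G''$ is the image of this idempotent. Its cone is $G'\oplus G'$, so $G'\in\mathcal K$.

For each $i$, the map $\omega$ factors through $y_i\colon\A\to\tau_i$, since we may insert a copy of $\tau_i$ first. So $\omega\otimes\id_{K_i}=0$ by Lemma \ref{lem:kirby}(2). As $GK_i\simeq K_iG$, it follows that $f\otimes\id_{K_i}=0$, and hence $G''K_i=0$. Consequently
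\begin{equation}\label{eq:absorb}
G''G'=0\qquad\text{and}\qquad G''\tau_i^{\pm1}\simeq G''\quad\text{for all }i.
\end{equation}
Let $d=\dim\Hom(\A,G'')$.

\emph{Step 2: $d$ is even.} By (B7) and \eqref{eq:absorb}, $d=\dim\HH(G'')$. By \eqref{eq:G} and \eqref{eq:absorb}, the bimodule $G''G''\simeq G''G$ is the cone of an endomorphism of $G''$. So $\dim\HH(G''G'')$ is even, and Lemma \ref{lem:parity} applies.

\emph{Step 3: $d\leq1$.} Tensoring \eqref{eq:G} with $\Delta^{-1}$ gives a triangle $\Delta^{-1}\to\A\xrightarrow{\eta}G$. By Lemmas \ref{lem:split} and \ref{lem:kirby}(1), $\eta$ becomes split injective after tensoring with any $\CFD(Y)$. So the bimodule map
\[
\xi=\eta\otimes y_\phi\colon\A\to G\phi=G'\phi\oplus G''\phi
\]
is nonzero after tensoring with the module $N$ of Lemma \ref{lem:nonzero}. On the other hand, $G''\phi N\simeq G''D_{a_{\mathrm o}}=0$, because $D_{a_{\mathrm o}}$ is a summand of $K_1D_{a_{\mathrm o}}$. Thus the component of $\xi$ in $\Hom(\A,G'\phi)$ is nonzero. Since $G''\phi\simeq G''$, Lemma \ref{lem:rank} gives $1+d\leq2$.

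Steps 2 and 3 show that $\Hom(\A,G'')=0$. Then also $\Hom(\Delta,G'')\cong\Hom(\A,G''\Delta^{-1})=0$, so $\Hom(G,G'')=0$ by \eqref{eq:G}. Hence $G''=0$ and $G\in\mathcal K$.

\emph{Step 4: induction on $g$.} If $g=1$, the cobordism defining $K_i$ is a connected sum of two solid tori, with the arc crossing the sum sphere once. As a left module, $K_i$ is then a sum of copies of $D_{a_{\mathrm o}}$ or $D_{a_{\mathrm e}}$, and we are done.

For $g>1$, the cobordism defining $K_i$ is the branched double cover of a cap-cup tangle not involving the last strand. So $K_i\simeq C_iC_i'$, where $C_i$ is the bimodule of the tangle inserting the arc $(i,i+1)$, and therefore $G\in\langle\bigoplus_iC_i\rangle$. Lemma \ref{lem:kirby} now gives
\[
G^{\oplus2}\simeq GG\in\Bigl\langle\bigoplus_iGC_i\Bigr\rangle=\Bigl\langle\bigoplus_iC_iG\Bigr\rangle,
\]
where the last $G$ is taken in genus $g-1$. Each $C_i$ takes the module of a crossingless matching to another such module, so the inductive hypothesis completes the proof.
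\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}
Let $U$ be obtained from $I\times F$ by attaching a $1$-handle along the two preferred disks. It is bordered by a connected sum of two pointed matched circles. The subscript $0$ in the next lemma refers to the surface $\{\frac12\}\times F$.

\begin{lemma}\label{lem:U}
$\CFD(U)_0$ lies in $\langle\bigoplus_{a,b\in\mathfrak C_{g+1}}\CFD(\Sigma(a)\,\natural\,{-\Sigma(b)})\rangle$.
\end{lemma}
\begin{proof}
Drilling the cobordism defining $G$ gives $I\times F^\circ$, surgered along a boundary-parallel curve in the middle level. The surgery turns that level into a closed surface and a disk. Cutting along the disk leaves $I\times F$, so the drilled manifold is $U$. Hence the weight-zero part of $\pi_*\CFD(U)$ is $GJ$. Theorem \ref{thm:gen}, applied at each of the two boundary components, shows that $GJ$ lies in $\langle\bigoplus_{a,b}D_a\otimes\CFD(-\Sigma(b))\rangle$. By (B4), it remains to prove that $\CFD(U)_0\simeq\Ind(GJ)$.

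Start with a bordered Heegaard diagram for $I\times F$, with boundary circles $Z_L$ and $Z_R$. Let $P_\alpha$ be a regular neighborhood of $Z_L$ together with the left $\alpha$-arcs, and let $P_\beta$ be a collar of $Z_L$. Add their inner boundaries to the diagram as new circles $\alpha_0$ and $\beta_0$. Join $Z_L$ to $Z_R$ by a band at their basepoints, and put the new basepoint on the band. Without the band, the thickened surface and the $2$-handles along all the circles form $I\times F$. The band adds the $1$-handle, so this diagram represents $U$.

Both sides of the band lie in the region of the basepoint. Hence no Reeb chord contributing to $\delta^1$ passes from one summand of the pointed matched circle to the other, and $\CFD(U)=\Ind\pi_*\CFD(U)$.

The provincial periodic domains are the multiples of $P=P_\alpha-P_\beta$, which represents $\pm[F]$. A finger move of $\beta_0$ across $\alpha_0$ makes the diagram provincially admissible. The Euler measure of $P$ is $-2g$. If a generator $\mathbf x$ occupies $k$ left arcs, then $n_{\mathbf x}(P_\alpha)=k+\frac12$ and $n_{\mathbf x}(P_\beta)=\frac12$. The first Chern class formula \cite[Proposition 7.5]{OSpa} gives $\langle c_1(\mathfrak s(\mathbf x)),[P]\rangle=2k-2g$. So $\CFD(U)_0$ is exactly the weight-zero part.
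\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cut}]
Cutting along a sphere removes a summand $S^1\times S^2$. By (B1), we may therefore assume that every $S_i$ has positive genus. For each $i$, choose an arc in the complement of the surfaces joining the two sides of $S_i$. A neighborhood $U_i$ of $S_i$ and its arc has the form considered above. Join the $U_i$ by further arcs. This writes $Y=W\cup\natural_iU_i$ for a connected cobordism $W$, and
\[
\CFD(Y)_0\simeq\CFDA(W)\otimes\Ind\bigotimes_i\CFD(U_i)_0.
\]
Replacing each $U_i$ by $\Sigma(a_i)\,\natural\,{-\Sigma(b_i)}$ is the same as cutting along $S_i$ and capping off. By Lemma \ref{lem:U}, $\CFD(Y)_0$ lies in the subcategory generated by the resulting manifolds. It is compact, so the theorem follows.
\end{proof}

\section{Surgery with Local Coefficients}
\subsection{Solid tori}
We use the notation of \cite[Section 11.1]{LOT} for the torus algebra. Let $V$ and $V_0$ be the one-generator type-$D$ structures with $\delta^1x=\rho_{12}\otimes x$ and $\delta^1y=\rho_{23}\otimes y$, respectively. They are the invariants of two solid tori, which we denote by the same letters. The meridian $\lambda$ of $V$ is a longitude of $V_0$. For $k\geq1$, the standard genus one diagram shows that $V_k=\tau_\lambda^{-k}V_0$ is the cycle
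\[
y\xrightarrow{\rho_2}x_1\xrightarrow{\rho_{12}}x_2\xrightarrow{\rho_{12}}\cdots\xrightarrow{\rho_{12}}x_k\xrightarrow{\rho_{123}}y.
\]
To check the sign of the twist, note that by (B5) $\tau_\lambda^{-1}V_0$ is the cone of the nonzero morphism $y\mapsto\rho_2\otimes x$ from $V_0$ to $V$. The substitution $x_1=x+(\rho_1+\rho_3)y$ puts this cone in the stated form.

Let $E=\F[s^{\pm1}]/\F[s]$ and $t=1+s$, and let $\res\colon E\to\F$ take the coefficient of $s^{-1}$. Define $V(E)$ to have underlying space $E$, with $\delta^1v=\rho_{12}\otimes tv$. Writing $v_i=\res(t^{-i}v)$, define for $k\geq0$
\begin{equation}\label{eq:eps}
\epsilon_k\colon V(E)\to V_k,\qquad
\epsilon_k(v)=\sum_{i=1}^kv_i\,x_i+(v_0\rho_1+v_{k+1}\rho_3)\otimes y.
\end{equation}
This is a homomorphism, since both composites with $\delta^1$ send $v$ to
$\sum_{i=1}^kv_{i-1}\rho_{12}\otimes x_i+v_k\rho_{123}\otimes y$.

Let $\VV$ and $\VV_k$ be the boundary connected sums of $2r$ copies of $V$ and of $V_k$. For an $R$-submodule $\mathcal L\subset\E$, let $\VV(\mathcal L)$ have underlying space $\mathcal L$, with $\delta^1v=\sum_j\rho_{12}^{(j)}\otimes t_jv$. Thus $\VV(\E)=\Ind(V(E)^{\otimes2r})$, and \eqref{eq:eps} induces $\epsilon_k\colon\VV(\E)\to\VV_k$.

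Let $\E[k]\subset\E$ be the annihilator of $\mm^k$. The $\VV(\E[k])$ exhaust $\VV(\E)$, and the successive quotients are finite sums of copies of $\VV$. In particular, box tensor products of bounded modules with $\VV(\E)$ compute derived tensor products.

\begin{lemma}\label{lem:torus}
Each $\epsilon_k$ is a $\VV$-equivalence, and $\Hom(\VV,\VV(\E))=\F$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:ind} and the K\"unneth theorem, it suffices to treat one solid torus. The complex $\Mor(V,V(E))$ is $E\xrightarrow{1+t}\rho_{12}E$. Its homology is spanned by $x\mapsto s^{-1}$. Also $\Hom(V,V_k)=\HF(S^3)=\F$. The composite of the generator with $\epsilon_k$ is
\[
x\mapsto x_1+\dots+x_k+(\rho_1+\rho_3)\otimes y.
\]
For $k>0$ this is not null-homotopic, since it has an idempotent coefficient and neither differential does. For $k=0$ the only nonzero boundary is $x\mapsto\rho_{123}\otimes y$.
\end{proof}

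\subsection{The projector}
Return to the notation of Section \ref{sec:RW}. Put
\[
Y=\Sigma(u_+),\qquad\DD=\bigoplus_{a\text{ split}}D_{a_+}.
\]
In this subsection the common boundary may be parametrized by any pointed matched circle. The circles $c_i$ lift to $2r$ disjoint curves in $\partial Y$. Push them into $Y$ along disjoint annuli, obtaining a framed link $\tilde c$. The surgered manifold $Y_{\tilde c}$ is a branched double cover of the surgered ball, and it contains the surfaces $S_i$.

Join the components of $\tilde c$ by a tree which otherwise misses the annuli. Let $X$ be the complement in $Y$ of a neighborhood of this graph, with any choice of framed arc. Parametrize its inner boundary so that
\[
X\cup\VV_0=Y,\qquad X\cup\VV=Y_{\tilde c},
\]
with the $j$th solid torus of $\VV$ having oriented core $\tilde\kappa_j$. Then $Y_k=X\cup\VV_k$ is obtained from $Y$ by $k$ negative Dehn twists about each lift of each $c_i$.

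The module $\CFDA(X)\boxtimes\VV(\mathcal L)$ splits over the $\mathrm{Spin}^c$ structures of $Y_{\tilde c}$. Let $Q(\mathcal L)$ be the summand on which $c_1$ vanishes on every $S_i$, and put $Q=Q(\E)$. The ring $R$ acts on $Q$.

\begin{proposition}\label{prop:proj}
\leavevmode
\begin{enumerate}
\item For every $k\geq0$, the map $Q\to\CFD(Y_k)$ induced by $\epsilon_k$ is a $\DD$-approximation. Moreover, $\mm$ acts as zero on $\Hom(\DD,Q)$.
\item For a tangle $T$ presenting $L\subset M_r$, there is an $R$-linear equivalence, natural in $\mathcal L\subset\E$,
\[
\CFA(\Sigma(T_+))\otimes_\A Q(\mathcal L)\simeq\tCF_0(\Sigma;\mathcal L)^{\oplus2}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $a$ be split. Each $c_i$ bounds a disk disjoint from the tangle $a_+$. So the lifts of the $c_i$ bound disjoint disks in $\Sigma(a_+)$. Adding the annuli, we see that $\tilde c$ is a $0$-framed unlink in $Y'=-\Sigma(a_+)\cup Y$, with spanning disks whose interiors miss the tree. A neighborhood of the disks and the tree is a ball, so
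\[
-\Sigma(a_+)\cup X\cong Y'\,\#\,({-\VV})
\]
as bordered manifolds. By (B1) and (B3),
\[
\Hom\bigl(D_{a_+},\CFDA(X)\otimes N\bigr)\cong\HF(Y')\otimes\Hom(\VV,N),
\]
naturally in $N$. By Lemma \ref{lem:torus}, $\CFDA(X)\otimes\VV(\E)\to\CFD(Y_k)$ is a $\DD$-equivalence, and $\mm$ acts as zero on $\Hom(\DD,-)$ of its source.

Next, $-\Sigma(a_+)\cup Y_{\tilde c}$ is a connected sum of copies of $S^1\times S^2$, so its Floer homology is supported where $c_1=0$. Thus $\Hom(\DD,-)$ kills the summand of $\CFD(Y_{\tilde c})$ complementary to $\CFD(Y_{\tilde c})_0$. Using the filtration by the $\E[k]$, it also kills the summand of $\CFDA(X)\otimes\VV(\E)$ complementary to $Q$. So $Q\to\CFD(Y_k)$ is a $\DD$-equivalence.

The same filtration shows that $Q\in\langle\CFD(Y_{\tilde c})_0\rangle$. The complement of the $S_i$ in $Y_{\tilde c}$ is connected, being a double cover of a connected space with nonempty branch locus. Cut the surgered ball along its $r$ spheres and cap off with balls containing crossingless matchings. The result is $B$, containing a tangle $a_+$ with $a$ split. So Theorem \ref{thm:cut} gives $\CFD(Y_{\tilde c})_0\in\langle\DD\rangle$, which proves (1).

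For (2), note that $\VV(\mathcal L)$ is the totally twisted type-$D$ invariant of the handlebody $\VV$, tensored over $\F[H_2(\VV,\partial\VV)]=\F[t_1^{\pm1},\dots,t_{2r}^{\pm1}]$ with $\mathcal L$. Pair it with $\CFA(\Sigma(T_+)\cup X)$. By the twisted pairing theorem \cite[Theorem 9.44]{LOT}, we obtain the Floer complex of $\Sigma(T_+)\cup Y_{\tilde c}$, twisted by intersection numbers with the $\tilde\kappa_j$. This manifold is a double cover of $M_r$ branched along $L\sqcup\bigcirc$, where $\bigcirc$ lies in a ball missing the $\kappa_i$ and the standard spheres. So it is $\Sigma\,\#\,S^1\times S^2$, with no twisting on the second summand.
\end{proof}

\section{The Hochschild Homology of the Branched Bimodule}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W=\Sigma(T^+)$ and $D=\bigoplus_{a\in\mathfrak C_n}D_{a_+}$. Put $D'=\Mor_\A(D,J)$, which has commuting left actions of $\A'$ and $\hh_n$. By (B2) and (B3), it is $\bigoplus_b\CFD(-\Sigma(b_+))$ as an $\A'$-module, and its endomorphism algebra is $\hh_n^{\mathrm{op}}$. Since $\CFDA(W)\simeq\CFAA(W)\otimes_{\A'}J$, there is an equivalence of $\hh_n$-bimodules
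\[
\CFb(T)\simeq\CFAA(W)\otimes_{\A\otimes\A'}(D\otimes D').
\]
Set $P=D\otimes_{\hh_n}D'$. Taking Hochschild homology and using (B4), we find
\begin{equation}\label{eq:HH}
\HH(\CFb(T))\cong H_*\bigl(\CFAA(W)\otimes P\bigr)\cong H_*\bigl(\CFA(W_\dr)\otimes\Ind P\bigr).
\end{equation}
The equivalence from $\hh_n$-bimodules to $\langle D\otimes D'\rangle$ sends the diagonal to $P$. So $\Hom(P,P)$ is the Hochschild cohomology of $\hh_n$, and its action on \eqref{eq:HH} is the cap product. The evaluation $P\to J$ is a $D$-equivalence over $\A$. It is therefore a $(D\otimes D')$-approximation.

We now identify $\Ind P$. Removing a neighborhood of the lowest added strand from $I\times S^2$ leaves a ball. In this ball, the identity tangle and the remaining added strand form the matching $u_+$ of Section \ref{sec:RW}, with $r=1$ and $n_1=n$. Hence $(I\times F)_\dr=Y$, and likewise $W_\dr=\Sigma(T_+)$, where $T$ is now regarded as a tangle in a ball.

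Use the resulting parametrization of $\partial Y$ by a connected sum. For the split matching with blocks $a$ and $b$, the middle disk of the ball meets only the added strand. Its preimage is a disk, which decomposes the branched cover as $\Sigma(a_+)\,\natural\,{-\Sigma(b_+)}$. Hence $\DD\simeq\Ind(D\otimes D')$.

By Proposition \ref{prop:proj}(1) and Lemma \ref{lem:ind}, $\pi_*Q\to\pi_*\CFD(Y)$ is a $(D\otimes D')$-approximation. The weight-zero part of its target is $J$, so $\pi_*Q\simeq P=\pi_*\Ind P$. Both $Q$ and $\Ind P$ lie in $\langle\DD\rangle$, where $\pi_*$ is fully faithful. Therefore $Q\simeq\Ind P$ and $\Hom(Q,Q)\cong\Hom(P,P)$. The action of $R$ on $Q$ defines the required ring homomorphism, independently of $T$. The theorem now follows from \eqref{eq:HH} and Proposition \ref{prop:proj}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noninv}]
Consider two horizontal strands and a small split unknot in $I\times S^2$. Choose an arc from $(0,\infty)$ to $(1,\infty)$ in their complement, as follows. It passes $q$ times through the disk bounded by the unknot, and it goes once around one of the horizontal strands between consecutive passes. By the lightbulb trick, an isotopy relative to the boundary straightens this arc to $I\times\{\infty\}$. Let $T_q$ be the image of the tangle. For example, we may take $T_1$ to be two parallel strands with a circle around both. The closures of the $T_q$ are all isotopic.

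A ball around the disk lifts to a copy of $I\times S^2$ in $\Sigma$. Its complement lifts to $S^1\times S^2$ minus two balls. So $\Sigma\cong\#^2S^1\times S^2$, and $H_2(\Sigma)$ has a basis of disjoint spheres $A_1,A_2$. Here $A_1$ is the preimage of a level sphere, and $A_2$ is a cross-section of the lifted ball. Both lifts of $\kappa_1$ meet $A_1$ once, positively.

Going around a strand changes sheets. Hence $\tilde\kappa_1$ crosses the lifted ball $q$ times in the same direction, and $\tilde\kappa_2$ crosses it $q$ times in the opposite direction. Therefore $\tCF_0(\Sigma;\E)$ is the Koszul complex of $\E$ on the elements
\[
1+t_1t_2\qquad\text{and}\qquad1+t_1^qt_2^{-q}.
\]
The pairing $(f,v)\mapsto\res^{\otimes2}(fv)$ identifies the linear dual of $\E$ with $R$. So the dual complex is the Koszul complex of $R$ on the same elements. The first element is a nonzerodivisor, with quotient $\F[[s_1]]$, in which the second becomes $1+t_1^{2q}$. This vanishes if $q=0$. If $q$ is an odd multiple of $2^v$, it is a unit times $s_1^{2^{v+1}}$. The homology has infinite dimension in the first case and dimension $2^{v+1}$ in the second. Now apply Theorem \ref{thm:main}.
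\end{proof}

\section{The Spectral Sequence for Links in $\#^rS^1\times S^2$}
\subsection{Construction}
Present $L$ by a diagram $T$ as in Section \ref{sec:RW}. Let $A_T$ be a model for $\CFA(\Sigma(T_+))$ with its cube filtration, indexed to be increasing with lowest level $0$. Put
\[
\ee=\Mor(\DD,\DD)=e\hh_we,\qquad\mathcal N=\Mor(\DD,Q).
\]
Let $\mathcal B=\bigoplus_{p\geq0}\DD\otimes_\F\ee^{\otimes p}\otimes_\F\mathcal N$ be the bar complex for $\DD\otimes_\ee\mathcal N$, and let $\mathcal B_p$ be its part of word length at most $p$. Filter
\[
C=A_T\otimes_\A\mathcal B
\]
by the sum of the cube level and the word length, as in \cite[Section 2.2]{Coh}.

\begin{proof}[Proof of Theorem \ref{thm:ss}(1)]
Since $Q\in\langle\DD\rangle$, evaluation is an $R$-linear equivalence $\mathcal B\to Q$. So $H_*C=\mathbb H$ by Proposition \ref{prop:proj}(2). By Proposition \ref{prop:proj}(1), there is an equivalence of $\ee$-modules $\mathcal N\simeq\Mor(\DD,D_{u_+})=e\hh_w1_u$. Theorem \ref{thm:cohen} therefore identifies the $E^1$-page with the bar complex of $\CKh(mT)e$ and $eH_w1_u$ over $eH_we$. By \eqref{eq:RW}, $E^2=\RW(mL)$, with $E^2_p$ in homological degree $-p$ up to an overall shift.

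The filtration is bounded below and exhaustive, so the spectral sequence converges. Each $E^1_p$ is finite-dimensional. Finally, $R$ acts on $C$ through $\mathcal N$, so it preserves the filtration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}(2)]
The ideal $\mm$ kills $H_*\mathcal N$, hence $E^1$, hence $E^\infty$. So $\mm\Fil_p\subset\Fil_{p-1}$, which proves the first statement.

For the second, we use the ghost argument of \cite{Chr}. The standard contraction of the augmented bar complex $\Mor(\DD,\mathcal B)$ raises word length by one. Hence $\Hom(\DD,-)$ kills each projection $\mathcal B/\mathcal B_{p-1}\to\mathcal B/\mathcal B_p$, for $p\geq0$. Suppose that $N$ is a summand of a module with a $q$-step filtration whose quotients are sums of copies of $\DD$. Induction on $q$ shows that $\Hom(N,-)$ kills any composite of $q$ of these projections. So every map $N\to\mathcal B$ factors through $\mathcal B_{q-1}$.

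By Theorem \ref{thm:cut}, $\CFD(Y_{\tilde c})_0$ is such a module for some $q=\ell$. Then $Q(\E[k])$ is one for $q=\ell k$. It follows that the image of $\tHF_0(\Sigma;\E[k])^{\oplus2}$ in $\mathbb H$ lies in $\Fil_{\ell k+c}$, where $c$ is the number of crossings of $T$.

It remains to find $k_0$ such that each class $z$ killed by $\mm^k$ comes from coefficients in $\E[k+k_0]$. The linear dual $C^\vee$ of $\tCF_0(\Sigma;\E)$ is a free $R$-module of finite rank. Let $Z\subset C^\vee$ be its module of cocycles. Restricting to coefficients in $\E[k']$ is reduction modulo $\mm^{k'}$. So $z$ comes from $\E[k']$ exactly when it pairs to zero with $Z\cap\mm^{k'}C^\vee$. By the Artin--Rees lemma there is $k_0$ with $Z\cap\mm^{k+k_0}C^\vee\subset\mm^kZ$ for all $k$, and $\mm^kZ$ pairs to zero with $z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:untw}]
The Koszul complex $\E\otimes\Lambda^*(\F^{2r})$ on $s_1,\dots,s_{2r}$ is a coresolution of $\E[1]=\F$. So the Koszul complex $C\otimes\Lambda^*(\F^{2r})$ has homology $\HF_0(\Sigma)^{\oplus2}$. Filter it with $\Lambda^j$ in level $-j$. The $s_j$ act as zero on the $E^1$-page of $C$, so the new $E^2$-page is $\RW(mL)\otimes\Lambda^*(\F^{2r})$.
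\end{proof}

\subsection{Approximation by links in $S^3$}
In the cube for $\mathbb L_k$, each new crossing is the cone of a map from its braidlike to its anti-braidlike resolution. It therefore lifts to a negative Dehn twist. By the chain relation, a full twist on the $i$th bundle lifts to the negative twists about the two lifts of $c_i$. Thus $Y_k$ is the branched cover of the twisted tangle, and $\Sigma(\mathbb L_k\sqcup\bigcirc)=\Sigma(T_+)\cup Y_k$. Define $j_k$ to be induced by $Q\to\CFD(Y_k)$.

Let $Z_k$ be the cube-filtered model of $\CFD(Y_k)$. Theorem \ref{thm:cohen} associates to it the Khovanov complex $\mathcal P_k$ of $u$ with $k$ right-handed full twists on each bundle. This is a complex of projective $H_w$-modules. We index it so that the differential lowers degree, with the shift of \cite[Theorem 2.1]{Wil}. By that theorem (see also \cite{Roz}), $\mathcal P_k$ is homotopy equivalent to a complex in nonnegative degrees whose terms in degrees less than $2k$ are sums of modules $H_w1_a$ with $a$ split. Also, $e\mathcal P_k$ is a sum of Khovanov complexes of unlinks, and with this shift its homology lies in degree $0$. We index the filtrations of $Z_k$ and $A_T\otimes_\A Z_k$ accordingly.

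\begin{lemma}\label{lem:onto}
The map $j_k$ is filtered. For $p<2k$, it maps $\Fil_p\mathbb H$ onto $\Fil_p\HF(\Sigma(\mathbb L_k\sqcup\bigcirc))$.
\end{lemma}
\begin{proof}
Let $\mathcal N_k=\Mor(\DD,Z_k)$, a filtered $\ee$-module whose $E^2$-page lies in degree $0$. Let $\mathcal N_k'$ be the same module, with the same filtration in negative levels and with $\Fil_0\mathcal N_k'=\mathcal N_k'$. Its $E^1$-page is the truncation of $e\mathcal P_k$ having the cokernel of the differential in degree $0$. Place $\mathcal N$ in level $0$. Then the maps $\mathcal N\to\mathcal N_k'\leftarrow\mathcal N_k$ are filtered and induce isomorphisms on $E^2$.

Define $C_k$ in the same way as $C$, using $\mathcal N_k$ and adding in its filtration level. Bar complexes preserve quasi-isomorphisms, so $C$ and $C_k$ are also connected by filtered maps inducing isomorphisms on $E^2$. Hence $H_*C_k=\mathbb H$ as filtered vector spaces. Under this identification, $j_k$ is induced by the filtered evaluation map $\mathrm{ev}\colon C_k\to A_T\otimes_\A Z_k$.

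The graded pieces of $Z_k$ are sums of modules $D_{a_+}$. So on $E^1$-pages $\mathrm{ev}$ is the natural map
\[
\CKh(mT)e\otimes^{\mathbf L}_{eH_we}e\mathcal P_k\longrightarrow\CKh(mT)\otimes_{H_w}\mathcal P_k.
\]
This map is a quasi-isomorphism when $\mathcal P_k$ is replaced by $H_w1_a$ with $a$ split. Its cone is therefore exact in degrees less than $2k$.

Filter the cone of $\mathrm{ev}$ by $\Fil_p(A_T\otimes Z_k)\oplus\Fil_{p-1}C_k$. We have shown that its $E^2_p$ vanishes for $p<2k$. By induction on $p$, each cycle of the cone in level $p<2k$ bounds in level $p+1$. Applied to a cycle in $\Fil_p(A_T\otimes Z_k)$, this says that it is homologous to the image of a cycle in $\Fil_pC_k$.
\end{proof}

\begin{lemma}\label{lem:into}
If $0\neq[z]\in\mathbb H$, then $j_k[z]\neq0$ for all sufficiently large $k$.
\end{lemma}
\begin{proof}
Compute $\mathcal G=\CFA(\Sigma(T_+)\cup X)$ from an admissible diagram. For some $b$, its operations with more than $b$ algebra inputs vanish. Let $\mathcal G'$ be the part of $\mathcal G$ in the idempotent of the generator of $\VV$. Then
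\[
\mathcal G\boxtimes\VV(\E)=\mathcal G'\otimes\E,\qquad
\partial=\sum_{\mathbf j\in[0,b]^{2r}}\partial_{\mathbf j}\otimes t^{\mathbf j}.
\]
The group $\mathbb H$ is a summand of the homology of this complex, and $j_k$ is induced by $\id\boxtimes\epsilon_k$. Take $z$ to be a cycle in this complex, and put $z_{\mathbf i}=(\id\otimes\res^{\otimes2r})(t^{-\mathbf i}z)$. For $z'\in\mathcal G\boxtimes\VV_k$, let $z'_{\mathbf i}\in\mathcal G'$ be the coefficient of $x_{\mathbf i}=x_{i_1}\otimes\dots\otimes x_{i_{2r}}$.

Suppose that $\mathbf i\in(b,k]^{2r}$. A directed path in $\VV_k$ of length at most $b$ which ends at $x_{\mathbf i}$ meets no generator having a factor $y$. By \eqref{eq:eps} and strict unitality, it follows that
\begin{equation}\label{eq:window}
(\partial z')_{\mathbf i}=\sum_{\mathbf j}\partial_{\mathbf j}z'_{\mathbf i-\mathbf j},
\qquad
\bigl((\id\boxtimes\epsilon_k)z\bigr)_{\mathbf i}=z_{\mathbf i}.
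\end{equation}

Choose a cocycle $\varphi$ in the dual complex $(\mathcal G')^*\otimes R$ with $\varphi(z)=1$. The ring $R$ is flat over $\F[t_1^{\pm1},\dots,t_{2r}^{\pm1}]$, so $\varphi$ is an $R$-linear combination of cocycles with Laurent polynomial coefficients. A power of $\mm$ kills $z$, so we may truncate the coefficients of this combination and assume that $\varphi=\sum_{\mathbf i}\varphi_{\mathbf i}t^{-\mathbf i}$ is a finite sum. For large $a$, the element $(t_1\cdots t_{2r})^{-2^a}$ fixes $z$. After multiplying $\varphi$ by it, every $\mathbf i$ in the sum has all entries greater than $b$.

Now let $k$ exceed all of these entries. If $(\id\boxtimes\epsilon_k)z=\partial z'$, then \eqref{eq:window} gives
\[
1=\sum_{\mathbf i}\varphi_{\mathbf i}(z_{\mathbf i})
=\sum_{\mathbf l}\Bigl(\sum_{\mathbf i-\mathbf j=\mathbf l}\varphi_{\mathbf i}\partial_{\mathbf j}\Bigr)(z'_{\mathbf l}).
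\]
Each inner sum vanishes because $\varphi$ is a cocycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}(3)]
The set $\Fil_p\mathbb H$ is finite. By Lemma \ref{lem:into}, $j_k$ is injective on it for large $k$, and Lemma \ref{lem:onto} identifies the image.
\end{proof}

\begin{remark}
For $r=1$, the spectral sequence of Theorem \ref{thm:ss} has the same $E^2$-page and the same limit as \eqref{eq:cohen}. We have not compared their intermediate pages. The approximation of $\HH(\CFb(T))$ asked for in \cite[Question 2]{Coh} is obtained by transporting $\Fil_\bullet$ along the isomorphism of Theorem \ref{thm:main}.
\end{remark}

When every $n_i\leq2$, the $S_i$ are spheres and tori, and by the adjunction inequality the subscript $0$ can be dropped from our results. In general only part of the Floer homology of $\Sigma$ appears.

\begin{question}
Does $\RW(mL)$ constrain the Floer homology of $\Sigma$ in the $\mathrm{Spin}^c$ structures for which some $\langle c_1,[S_i]\rangle$ is nonzero?
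\end{question}

\end{document}
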